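# The Betti numbers of real and quaternionic bundles from one leading coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formulas of Liu and Schaffhauser for the mod 2 Poincaré series of moduli of real and quaternionic bundles on a Klein surface. The long step in the known proofs is the computation for the classifying space of the gauge group. We replace it by two estimates. A cell decomposition gives an upper bound, and the Harder–Narasimhan strata of maximal length give a lower bound. The two bounds have the same leading term at $t=1$, and the Leibniz rule then forces the upper bound to be exact.

## 1. Introduction

Cohomology has coefficients in $\mathbb F_2$ unless indicated. We write $P(X)$ for the Poincaré series in $t$ of a space or graded vector space, and $\simeq$ for weak equivalence. The notation $f\sim g$ means that $f/g\to1$ as $t\to1^-$.

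### 1.1. The theorem

Let $M$ be a compact connected Riemann surface of genus $g$. Let $\sigma$ be an antiholomorphic involution of $M$ with $n$ fixed circles. A *bundle* is a smooth Hermitian vector bundle $E$, of rank $r$ and degree $d$, with an antilinear isometry $\tau$ covering $\sigma$. It is required to be *real* ($\tau^2=1$) or *quaternionic* ($\tau^2=-1$).

Let $\mathcal C(E)$ be the affine space of $\tau$-compatible holomorphic structures, and $\mathcal C^{ss}(E)$ its semistable locus. Let $\mathcal G=\mathcal G(E)$ be the group of unitary automorphisms commuting with $\tau$. It is a deformation retract of the group $\mathcal G^c$ of all automorphisms commuting with $\tau$. Put
$$P^{ss}(E)=P\big(H^*_{\mathcal G}(\mathcal C^{ss}(E))\big).$$

Bundles are classified as follows [BHH]. Real bundles are classified by $r$, $d$ and $w_1(E^\tau)\in H^1(M^\sigma)$, subject only to $w_1(E^\tau)[M^\sigma]\equiv d \pmod 2$. Quaternionic bundles are classified by $r$ and $d$, subject only to $d\equiv r(g-1)\pmod 2$ and to $r$ being even if $n>0$.

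We therefore parametrize rank and degree by $(m,k)\in\mathbb Z_{>0}\times\mathbb Z$ as in the table below. Here $\varepsilon\in\{0,1\}$ is congruent to $g-1$ modulo 2, and $\nu$ is the number of bundles with given $(m,k)$. The table also defines $\rho$ and $x$.

| case | $r$ | $d$ | $\nu$ | $\rho$ | $x$ |
|---|---|---|---|---|---|
| real, $n>0$ | $m$ | $k$ | $2^{n-1}$ | $1$ | $t$ |
| real, $n=0$ | $m$ | $2k$ | $1$ | $1$ | $t^2$ |
| quaternionic, $n=0$ | $m$ | $2k+\varepsilon m$ | $1$ | $1$ | $t^2$ |
| quaternionic, $n>0$ | $2m$ | $2k$ | $1$ | $2$ | $t^4$ |

Set $q=t^{2\rho}$ and
$$Q_m=\frac{N_m}{\prod_{j=1}^{m}(1-q^j)\prod_{j=1}^{m-1}(1-q^j)},$$
where
$$N_m=\begin{cases}\prod_{j=1}^{r}(1+t^{2j-1})^{g+1-n}\prod_{j=1}^{r}(1+t^j)^n\prod_{j=1}^{r-1}(1+t^j)^n&\text{if }\rho=1,\\[4pt] \prod_{j=1}^{r}(1+t^{2j-1})^{g}&\text{if }\rho=2.\end{cases}$$

**Theorem** (Liu–Schaffhauser). *Let $E$ be a bundle with invariants $(m,k)$.*

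**(a)** $P(B\mathcal G)=Q_m$.

**(b)** *The Harder–Narasimhan strata of $\mathcal C(E)$ are indexed by tuples $(E_1,\dots,E_l)$ of isomorphism classes of bundles with strictly decreasing slopes $d_i/r_i$ and direct sum $E$. Such a stratum has equivariant Poincaré series $\prod_i P^{ss}(E_i)$ and, if nonempty, codimension*
$$c=\sum_{i<j}\big(d_ir_j-d_jr_i+(g-1)r_ir_j\big).\tag{1}$$
*The stratification is equivariantly perfect. In particular, $H^*(B\mathcal G)\to H^*_{\mathcal G}(\mathcal C^{ss}(E))$ is onto, and*
$$P(B\mathcal G)=\sum_{(E_1,\dots,E_l)}t^{c}\prod_{i=1}^l P^{ss}(E_i).\tag{2}$$

**(c)** *With $\langle y\rangle=1+\lfloor y\rfloor-y$, and summing over all compositions of $m$,*
$$P^{ss}(E)=\sum_{m_1+\dots+m_l=m}(-\nu)^{l-1}\,t^{\rho^2(g-1)\sum_{i<j}m_im_j}\prod_{i=1}^{l-1}\frac{x^{(m_i+m_{i+1})\langle (m_1+\dots+m_i)k/m\rangle}}{1-x^{m_i+m_{i+1}}}\prod_{i=1}^{l}Q_{m_i}.$$

**(d)** *If $\gcd(r,d)=1$, the moduli space $\mathcal M=\mathcal C^{ss}(E)/\mathcal G^c$ satisfies $P(\mathcal M)=(1-t)P^{ss}(E)$.*

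These are Theorems 1.3–1.7 and Corollary 6.5 of [LS], in the arXiv numbering. The five closed formulas of their Theorem 6.2 are written here as one.

### 1.2. Earlier proofs, and what is new

There are two earlier proofs, both modelled on Atiyah and Bott [AB]. In both, the main computation is (a), and it is done independently of (b).

* Liu and Schaffhauser [LS, §§3–4] compute the differentials of several Serre spectral sequences, separately for three families of surfaces. They then use Bott's presentation of the ring $H^*(\Omega SU(r);\mathbb Z)$ and the characteristic classes of an index bundle. The quaternionic case needs a further spectral sequence that does not degenerate.
* Baird [B1, §§4–6] independently proves (a) for real bundles. He uses Eilenberg–Moore spectral sequences, Bott periodicity and the cohomology of classifying spaces of loop groups. As he notes, this takes up the bulk of his paper.

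Dal Molin and Neumann [DN] build on both proofs to describe the cohomology ring for type I curves. Motivic formulas, used for Higgs bundles in [B2], compute virtual Betti numbers of a whole real locus. They do not by themselves give the Betti numbers of the individual stacks considered here.

**What is new is that (a) is deduced from (b).** Only the strata with all $m_i=1$ are used, and only their leading term at $t=1$. Lemma 1 turns this one coefficient into the whole series.

The argument needs no index bundle, Bott periodicity, Eilenberg–Moore spectral sequence, or presentation of the cohomology ring of a loop space. No nonzero differential is computed. The orientability of $M/\sigma$ never enters, and real and quaternionic bundles are treated together. In exchange, we do not obtain explicit ring generators.

The proofs of (b), (c) and (d) are short forms of known arguments, included for completeness. Leading coefficients at $t=1$ are a familiar invariant in transformation groups [Ma, Ly], but I have not seen them used for gauge groups in this way.

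### 1.3. What we quote

Besides the classification above, we use the following facts. None of them concerns real curves.

**(I) The complex stratification** ([AB, §§7, 14, 15]; see also [Ra]). Consider all holomorphic structures on a complex vector bundle over $M$, with the usual Sobolev completions.

* Those of a given Harder–Narasimhan type form a locally closed complex submanifold of complex codimension (1), along which the filtration varies continuously.
* At a direct sum $\bigoplus\mathcal E_i$ of semistable bundles of decreasing slopes, the normal space is $\bigoplus_{i<j}H^1(M,\mathcal Hom(\mathcal E_i,\mathcal E_j))$.
* The strata can be listed, starting with the semistable one, so that all initial unions are open and $c\to\infty$.
* On the stable locus, the complex gauge group modulo scalars acts freely, with local slices given by $\ker\bar\partial^*$.

**(II) Classical homogeneous spaces** [MT, Ch. III]. The rings $H^*(BU(m))$ and $H^*(BSp(m))$ are polynomial, on generators of degrees $2j$ and $4j$ respectively, for $1\le j\le m$. Moreover,
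$$P(U(r))=\prod_{j=1}^r(1+t^{2j-1}),\quad P(SO(r))=\prod_{j=1}^{r-1}(1+t^j),\quad P(U(r)/O(r))=\prod_{j=1}^{r}(1+t^j),$$
and $P(Sp(m))\,P(U(2m)/Sp(m))=P(U(2m))$.

**(III) Borel's structure theorem** [MM, Thm. 7.11]. The mod 2 cohomology ring of a connected H-space, if finite-dimensional in each degree, is a tensor product of algebras with one generator each.

Finally, we make a reduction used in both [LS] and [B1]. If $n=0$, there is a quaternionic line bundle of degree $-\varepsilon$. Give it a compatible holomorphic structure. Tensoring with it identifies the groups, spaces and strata of the third row of the table with those of the second. It preserves $(m,k)$ and $\gcd(r,d)$. **From now on, "quaternionic" includes the assumption $n>0$.**

## 2. A degeneration criterion

Call a connected commutative graded $\mathbb F_2$-algebra *small* if it is a free module of finite rank over a polynomial subalgebra on finitely many homogeneous generators, possibly none. Finite-dimensional algebras and algebras with one generator are small. So are finite tensor products of small algebras.

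The next lemma says that a nonzero differential destroys a positive proportion of a spectral sequence.

**Lemma 1.** *Let $F\to X\to B$ be a fibration of connected spaces, with trivial monodromy on $H^*(F)$. Suppose that $A=H^*(B)\otimes H^*(F)$ is a possibly infinite tensor product of small algebras, and that $P(A)$ converges for $0<t<1$. If $P(X)\sim P(B)P(F)$, then the Serre spectral sequence degenerates at $E_2$.*

*Proof.* Suppose not. The first nonzero differential $\partial$ is a derivation of $A$. Let $I$ be its image, and choose a homogeneous $a$ with $y=\partial a\ne0$. Fix $0<t<1$.

For every $b\in A$ we have $yb=\partial(ab)+a\,\partial b$. Hence $yA\subset I+aI$, and so
$$P(yA)\le 2P(I).$$

The element $y$ involves only finitely many tensor factors. So $A=A'\otimes A''$, where $y\in A'$ and $A'$ is free of some finite rank $s$ over a polynomial ring $R$. Since $A'$ is torsion-free over $R$, multiplication by $y$ is injective on $R$, and hence on $R\otimes A''$. Therefore
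$$P(yA)\ge t^{\deg y}P(R\otimes A'')\ge t^{\deg y}P(A)/s.$$

Since $E_\infty$ is a subquotient of $A/I$, these two estimates give
$$P(X)\le P(A)-P(I)\le\Big(1-\frac{t^{\deg y}}{2s}\Big)P(A).$$
Letting $t\to1$ contradicts $P(X)\sim P(A)$. ∎

## 3. The upper bound

As in [AB] and [BHH], we cut the surface into a graph and a disc. We use the following notation.

| | $K$ | $L$ | $J$ | $Z_m=SU(r)/J$ |
|---|---|---|---|---|
| real | $U(m)$ | $O(m)$ | $1$ | $SU(m)$ |
| quaternionic | $Sp(m)$ | $Sp(m)$ | $Sp(m)$ | $SU(2m)/Sp(m)$ |

Thus $L$ is the structure group of $E$ over the fixed circles, and $U(r)/J\cong S^1\times Z_m$.

The space $Z_1$ is a point, and for $m\geq 2$ there are fibrations $Z_{m-1}\to Z_m\to S^{2\rho(m-1)+1}$. In the quaternionic case this uses $Z_m=SU(2m-1)/Sp(m-1)$, which holds because $Sp(m)$ is transitive on $S^{4m-1}$. Now loop these fibrations. Since $P(\Omega S^{2i+1})=1/(1-t^{2i})$, all cohomology lies in even degrees, and induction gives
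$$P(\Omega Z_m)=\prod_{j=1}^{m-1}(1-q^j)^{-1}.\tag{3}$$

In this section gauge transformations are merely continuous, which does not change the weak homotopy type of $\mathcal G$. The groups below are Banach Lie groups, and the restriction maps have local sections. So each short exact sequence gives a fibration of classifying spaces, with monodromy induced by conjugation.

For a closed Lie subgroup $G'\subset G$, let $\Pi(G,G')$ be the group of paths in $G$ from $1$ to $G'$. It is a subgroup of the contractible group of all paths starting at $1$, with quotient the base component $(G/G')_0$. Hence
$$B\Pi(G,G')\simeq(G/G')_0,\qquad \Pi(G,G')\simeq\Omega(G/G'),\qquad B\Omega G\simeq G_0.$$

**Proposition 2.** *There are fibrations of connected spaces, with trivial monodromy,*
$$\Omega Z_m\to B\mathcal G\to X,\qquad W\to X\to BK,\tag{4}$$
*such that $P(W)\le N_m$ coefficientwise. Consequently, coefficientwise,*
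$$P(B\mathcal G)\le P(\Omega Z_m)P(X)\le P(\Omega Z_m)P(BK)P(W)\le Q_m.\tag{5}$$

*Proof.* The surface $\Sigma=M/\sigma$ has $n$ boundary circles and Euler characteristic $1-g$. Choose $p\in\Sigma$, in the interior in the real case and on the boundary in the quaternionic case. A *lasso* is a boundary circle together with an arc joining it to $p$.

The standard polygon presentation of $\Sigma$ has a single 2-cell $D$. Its 1-skeleton is a wedge at $p$ of $g+1-n$ loops and $n$ lassos. In the quaternionic case one of these lassos is just the boundary circle through $p$.

Let $\Gamma$ be the 1-skeleton, with this circle omitted from the wedge in the quaternionic case. Write $\partial D=\alpha\cup\alpha'$, where $\alpha$ is attached to $\Gamma$ and $\alpha'$ is the side forming the omitted circle. In the real case $\alpha'$ is empty.

Let $\tilde\Gamma\subset M$ be the preimage of $\Gamma$. Let $\mathcal G_\Gamma$ be the gauge group of $(E,\tau)$ over $\tilde\Gamma$, and put $X=B\mathcal G_\Gamma$.

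*The disc.* Lift the 2-cell to $\phi:D\to M$. Trivialize $\phi^*E$ so that $\tau$ is standard along $\alpha'$. Let $\mathcal G_D$ be the group of maps $D\to U(r)$ sending $\alpha'$ into $J$. It is connected, being homotopy equivalent to $K$. An element of $\mathcal G$ is a pair of elements of $\mathcal G_\Gamma$ and $\mathcal G_D$ that agree along $\alpha$.

The obstruction to extending $u\in\mathcal G_\Gamma$ over $D$ lies in $\pi_1(U(r)/J)=\mathbb Z$. It is the winding number $w$ of $\det u$ along $\phi(\alpha)$. Since $(\det u)\circ\sigma=\overline{\det u}$, the winding number along $\sigma\phi(\alpha)$ is $-w$.

On the other hand, $\sigma$ reverses orientation, so $\phi(D)-\sigma\phi(D)$ is a fundamental cycle of $M$. Thus $\phi(\alpha)$ and $\sigma\phi(\alpha)$ are the same cellular cycle of $\tilde\Gamma$. Hence $w=0$, and $\mathcal G\to\mathcal G_\Gamma$ is onto.

The kernel consists of the elements of $\mathcal G_D$ equal to $1$ on $\alpha$. This is the group $\Omega\,\Pi(U(r),J)$, whose classifying space is $\Pi(U(r),J)_0\simeq\Omega Z_m$. Conjugation by $\mathcal G$ on the kernel factors through the connected group $\mathcal G_D$. This gives the first fibration, with trivial monodromy.

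*The graph.* Evaluation at a point above $p$ maps $\mathcal G_\Gamma$ onto the connected group $K$. Let $W$ be the classifying space of the kernel. This gives the second fibration, whose base is simply connected.

The space $W$ is a product, with one factor for each loop and each lasso of $\Gamma$. A loop contributes $B\Omega U(r)\simeq U(r)$. For the group $\mathcal L$ of a lasso, restriction to the arc gives an exact sequence
$$1\to\Omega L\to\mathcal L\to\Pi(U(r),L)\to1.$$
To see surjectivity, cut the circle open and let $a\in L$ be the gluing element. A gauge transformation over the circle is then a path in $L$ from some $h$ to $aha^{-1}$. Such a path exists for every $h$, because $|\pi_0L|\le2$.

We obtain a fibration $L_0\to B\mathcal L\to U(r)/L$. Its monodromy is induced by conjugation by paths in $L$, so it factors through $\pi_0L$. An $\mathbb F_2$-representation of a group of order at most 2 has a filtration with trivial quotients. Hence
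$$P(B\mathcal L)\le P(L_0)\,P(U(r)/L).$$

There are $g+1-n$ loops. There are $n$ lassos in the real case and $n-1$ in the quaternionic case. So (II) gives $P(W)\le N_m$. Finally, (5) follows from (3), (II) and the Serre spectral sequences of (4). ∎

Let $\lambda$ be the tautological real line bundle on $B\{\pm1\}$ and put $z=w_1(\lambda)$, so that $H^*(B\{\pm1\})=\mathbb F_2[z]$.

**Lemma 3.** *If $m=1$, then $P(B\mathcal G)=Q_1$.*

*Proof.* Here $B\mathcal G\simeq X$. In the real case each factor of $W$ is a circle. In the quaternionic case each factor fibres over $S^1$ with fibre $S^3$, so it has the cohomology ring of $S^1\times S^3$. In both cases $P(W)=N_1$, and $H^*(W)$ is generated in degrees less than $2\rho$.

We have $H^*(BK)=\mathbb F_2[\xi]$, where $\xi$ is the top Chern class, of degree $2\rho$. So in the spectral sequence of $W\to X\to BK$, a differential of a generator of $H^*(W)$ can only land in the bottom row.

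But $H^*(BK)\to H^*(B\mathcal G)$ is injective, because $\xi$ restricts to $z^{2\rho}$ along the inclusion $\{\pm1\}\subset\mathcal G$. So nothing hits the bottom row, and the spectral sequence degenerates. ∎

## 4. The strata: proof of (b)

We follow [AB], as do [LS] and [B1].

The structure $\tau$ acts on the space of all holomorphic structures by an antilinear affine involution, with fixed set $\mathcal C(E)$. The Harder–Narasimhan filtration is unique. So the involution preserves each complex stratum, and at a fixed point the filtration is $\tau$-invariant. By (I), the fixed part of a stratum is a submanifold of $\mathcal C(E)$ of real codimension $c$. Its normal bundle is the $\tau$-fixed part of the complex normal bundle.

Taking orthogonal complements turns the filtration into a continuously varying, $\tau$-invariant orthogonal splitting $E=\bigoplus E_i$. Let $(\pi_i)$ and $(\pi_i')$ be the projections of two nearby such splittings. The unitary part of $\sum\pi_i'\pi_i$ lies in $\mathcal G$, varies continuously, and carries the first splitting to the second.

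Hence the isomorphism classes of the $E_i$ are locally constant. Fixing them defines a stratum $S$ of $\mathcal C(E)$. The splittings with these classes form the homogeneous space $\mathcal G/G$, where $G=\prod\mathcal G(E_i)$. Therefore
$$S=\mathcal G\times_G(Y\times V),\qquad Y=\prod_i\mathcal C^{ss}(E_i),$$
where $V$ is the vector space of $\tau$-invariant, strictly block upper triangular $(0,1)$-forms. It follows that $H^*_{\mathcal G}(S)=H^*_G(Y)$.

Over $Y$ the normal bundle is $\bigoplus_{i<j}V_{ij}$, where $V_{ij}$ has fibres $H^1(M,\mathcal Hom(\mathcal E_i,\mathcal E_j))^\tau$. We claim that the mod 2 Euler class $e(V_{ij})$ is not a zero divisor in $H^*_G(Y)$. We use a standard device for central subgroups (compare [BH]).

The element of $G$ equal to $-1$ on $E_i$ and to $1$ on the other summands is central. It acts trivially on $Y$ and by $-1$ on $V_{ij}$. Multiplication by this element defines a homomorphism $\{\pm1\}\times G\to G$, and hence a ring map
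$$H^*_G(Y)\to H^*_G(Y)[z].$$
This map is injective, since setting $z=0$ gives a left inverse. It sends $e(V_{ij})$ to $e(\lambda\otimes V_{ij})$, which is a monic polynomial in $z$. This proves the claim.

So the Euler class of the whole normal bundle is not a zero divisor. Let $U$ be the open union of the strata up to and including $S$. The Gysin map followed by restriction to $S$ is multiplication by this class. Hence the Thom–Gysin sequence breaks into short exact sequences
$$0\to H^{*-c}_{\mathcal G}(S)\to H^*_{\mathcal G}(U)\to H^*_{\mathcal G}(U\setminus S)\to0.$$

This is equivariant perfection. Since $\mathcal C(E)$ is contractible and $c\to\infty$, the map $H^*(B\mathcal G)\to H^*_{\mathcal G}(\mathcal C^{ss}(E))$ is onto. By (5), all the series $P^{ss}(E_i)$ therefore have finite coefficients. The Künneth formula gives $P(H^*_G(Y))=\prod P^{ss}(E_i)$, and (2) follows. ∎

We record two facts about the terms of (2). Let $E_i$ have invariants $(m_i,k_i)$. First, by (1) and the table in §1.1,
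$$t^c=t^{\rho^2(g-1)\sum_{i<j}m_im_j}\;x^{\sum_{i<j}(k_im_j-k_jm_i)}.\tag{6}$$
Second, each sequence $(m_i,k_i)$ with decreasing slopes and sum $(m,k)$ comes from exactly $\nu^{l-1}$ tuples. Indeed, $E_1,\dots,E_{l-1}$ may be chosen freely, and additivity of $w_1$ then determines $E_l$.

## 5. The bounds meet: proof of (a)

By Lemma 3 we may assume $m\ge2$. In (2), keep only the terms with all $m_i=1$. For such an $E_i$ there is only one stratum, so $P^{ss}(E_i)=Q_1$ by Lemma 3. Thus, for $0<t<1$,
$$P(B\mathcal G)\ge t^{\rho^2(g-1)\binom m2}\,\nu^{m-1}Q_1^m\sum_{\substack{k_1>\dots>k_m\\ k_1+\dots+k_m=k}}x^{\sum_{i<j}(k_i-k_j)}.\tag{7}$$

Put $a_i=k_i-k_{i+1}\ge1$. The exponent of $x$ is $\sum_i i(m-i)a_i$, and the only constraint on the $a_i$ is $\sum_i ia_i\equiv k\pmod m$. So $a_2,\dots,a_{m-1}$ are free, and $a_1$ then runs over the positive integers in one residue class modulo $m$. The sum in (7) is therefore at least
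$$\frac{x^{m(m-1)}}{1-x^{m(m-1)}}\prod_{i=2}^{m-1}\frac{x^{i(m-i)}}{1-x^{i(m-i)}}\;\sim\;\frac1{m!\,(m-1)!\,(1-x)^{m-1}}.$$
Hence $P(B\mathcal G)$ is bounded below by a function asymptotic to
$$\frac{Q_1^m}{m!\,(m-1)!}\Big(\frac{\nu}{1-x}\Big)^{m-1}.\tag{8}$$

Now consider the upper bound $Q_m$. We have $N_m(1)=\kappa^{m-1}N_1(1)^m$, with $\kappa=2^n$ in the real case and $\kappa=1$ in the quaternionic case. Since $1-q^j\sim j(1-q)$,
$$Q_m\sim\frac{Q_1^m}{m!\,(m-1)!}\Big(\frac{\kappa}{1-q}\Big)^{m-1}.\tag{9}$$

For real bundles with $n>0$ we have $\kappa=2\nu$ and $q=x^2$. In the other cases $\kappa=\nu$ and $q=x$. So (8) and (9) are always asymptotic to each other. Together with (5), this gives
$$P(B\mathcal G)\sim Q_m.$$

Thus all three inequalities in (5) are asymptotic equalities. We take them from right to left.

1. The polynomial $N_m-P(W)$ has nonnegative coefficients and vanishes at $t=1$. So $P(W)=N_m$.
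2. The algebras $H^*(W)$ and $H^*(BK)$ are small. By Lemma 1, the spectral sequence of $W\to X\to BK$ degenerates. So $H^*(X)$ is free of finite rank over $H^*(BK)$, and in particular it is small.
3. By (III), $H^*(\Omega Z_m)$ is a tensor product of small algebras. By Lemma 1, the spectral sequence of $\Omega Z_m\to B\mathcal G\to X$ degenerates.

So all the inequalities in (5) are equalities, and $P(B\mathcal G)=Q_m$. ∎

## 6. Solving the recursion: proof of (c)

The inversion is due to Zagier [Z]. We give a cancellation argument in the style of Reineke [Re].

A *path* to $v=(m,k)$ is a sequence $v_i=(m_i,k_i)\in\mathbb Z_{>0}\times\mathbb Z$, for $1\le i\le l$, with sum $v$. Its *corners* are the indices $0<i<l$. A corner is a *peak* if $k_i/m_i>k_{i+1}/m_{i+1}$. Its *height* is
$$h_i=k_1+\dots+k_i-(m_1+\dots+m_i)k/m.$$
Call a path *concave* if all its corners are peaks, and *high* if all its corners have positive height.

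Put $h_0=h_l=0$. Substituting $k_i=h_i-h_{i-1}+m_ik/m$ gives
$$\sum_{i<j}(k_im_j-k_jm_i)=\sum_{i=1}^{l-1}(m_i+m_{i+1})h_i.\tag{10}$$
By (6) and (10), only finitely many high paths have $c$ below a given bound. So the sums below converge as formal Laurent series.

By (a), (2) and induction on $m$, the series $P^{ss}(E)$ depends only on $v$. Call it $P_v$. Then (2) reads
$$\nu Q_m=\sum_{\text{concave paths to }v}t^c\prod_i\nu P_{v_i}.\tag{11}$$
We claim that
$$\nu P_v=\sum_{\text{high paths to }v}(-1)^{l-1}t^c\prod_i\nu Q_{m_i}.\tag{12}$$

On the right of (12), expand each $\nu Q_{m_i}$ by (11) for $v_i$. This replaces each step by a concave path, and the refined path is still high. Since $c$ is a sum over pairs $i<j$ of a bilinear form, the exponents add up to the $c$ of the refined path.

A given high path therefore contributes $t^c\prod\nu P_{v_i}$ with coefficient $\sum_T(-1)^{|T|}$. Here $T$, the set of corners present before refinement, runs over all sets of corners containing every non-peak. The coefficient vanishes if the path has a peak. A high path with $l>1$ always has one, namely its last corner of maximal height. So only the one-step path survives, which proves (12).

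For fixed $m_1,\dots,m_l$, the heights of a high path range independently over
$$h_i\in\langle(m_1+\dots+m_i)k/m\rangle+\mathbb Z_{\ge0}.$$
Insert (6) and (10) into (12), sum the geometric series, and divide by $\nu$. This gives (c). ∎

## 7. The coprime case: proof of (d)

If $\gcd(r,d)=1$, the last row of the table in §1.1 cannot occur, so we may take $E$ to be real. Every semistable structure is stable, with stabilizer $\mathbb R^*$ in $\mathcal G^c$. The $\tau$-fixed parts of the slices in (I) make $\mathcal C^{ss}(E)\to\mathcal M$ a principal $\mathcal G^c/\mathbb R^*$-bundle. So there is a fibration
$$B\{\pm1\}\simeq B\mathbb R^*\longrightarrow E\mathcal G^c\times_{\mathcal G^c}\mathcal C^{ss}(E)\longrightarrow\mathcal M.$$
By the Leray–Hirsch theorem, it suffices to find a class in $H^1(B\mathcal G)$ that restricts to $z$ on $B\{\pm1\}$.

*Suppose $r$ is even.* Then $d$ is odd, so $E^\tau$ is nonorientable over some fixed circle $\gamma$. The action of $\mathcal G$ on $E^\tau|_\gamma$ gives a real vector bundle $\mathbb E$ on $B\mathcal G\times\gamma$. Its restriction to $B\{\pm1\}\times\gamma$ is $\lambda\otimes E^\tau|_\gamma$, for which
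$$w_2=\tbinom r2z^2+(r-1)\,z\,w_1(E^\tau|_\gamma).$$
So the slant product $w_2(\mathbb E)/[\gamma]$ restricts to $z$.

*Suppose $r$ is odd.* The determinant maps $\mathcal G$ to the abelian group
$$\mathcal T=\{u:M\to U(1)\mid u\circ\sigma=\bar u\},$$
and it sends $-1$ to $-1$. Let $\mathcal T'\subset\mathcal T$ be the open subgroup of maps of the form $u=e^{if}$ with $f:M\to\mathbb R$ continuous. For such a map, $f+f\circ\sigma$ is a constant in $2\pi\mathbb Z$. So
$$\chi(u)=e^{i(f+f\circ\sigma)/2}\in\{\pm1\}$$
is a well-defined continuous character of $\mathcal T'$, with $\chi(-1)=-1$.

The quotient $\mathcal T/\mathcal T'$ embeds in $H^1(M;\mathbb Z)$, so it is free abelian. Hence $\chi$ extends to $\mathcal T$. The composite $\chi\circ\det$ retracts $\mathcal G$ onto $\{\pm1\}$, and the pullback of $z$ is the required class. ∎
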